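\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal C}

\title[Singular real analytic boundaries]{Proper holomorphic mappings between domains in $\C^2$ with singular real analytic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we prove a reflection principle for real analytic hypersurfaces in $\C^2$ that are allowed to have singularities. We assume no boundary regularity of the mapping, no pseudoconvexity, and no cone or transversality condition.

By a \emph{real analytic hypersurface} we mean a closed subset of an open set in $\C^2$ which is locally the zero set of a real analytic function that is not identically zero. We call a bounded semianalytic domain $D$ \emph{admissible} if it is the interior of its closure and $\partial D$ is locally contained in a real analytic hypersurface without complex curves. By a theorem of Diederich and Forn\ae ss [DF1], the last condition is automatic when $\partial D$ is itself a real analytic set.

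The notion of essential finiteness extends to singular points (see the definition in Section 2). We will see that \emph{all but finitely many boundary points of an admissible domain are essentially finite}. The \emph{local components} of $D$ at $p$ are the finitely many components of its intersection with a small ball about $p$. A \emph{finite correspondence} at $(p,p')$ is an irreducible germ of a two-dimensional analytic set in $\C^2\times\C^2$ whose projections to both factors are finite. Our main result is the following.

\begin{theorem}
Let $f\colon D\to D'$ be a proper holomorphic mapping between admissible domains in $\C^2$. Let $p\in\partial D$ be essentially finite, and let $\Omega$ be a local component of $D$ at $p$. Then $f(z)$ has a limit $p'\in\partial D'$ as $z\to p$ in $\Omega$. If $p'$ is essentially finite, then near $p$ the graph of $f|\Omega$ is contained in a finite correspondence at $(p,p')$.
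\end{theorem}

Examples in Section 2 show that $f$ may have no limit at an exceptional point, and that the correspondence need not be single valued. For piecewise smooth boundaries there are no exceptional points.

\begin{corollary}
Let $D,D'$ be admissible domains whose boundaries are locally contained in finite unions of smooth real analytic hypersurfaces of finite type, meeting in an arbitrary way. Then every proper holomorphic mapping $f\colon D\to D'$ extends as a finite correspondence from every local component at every boundary point, and its graph is subanalytic. If $D$ has only one local component at each boundary point, then $f$ is H\"older continuous on $\overline D$.
\end{corollary}

Theorem 1 will be deduced from a local statement which is uniform in the mapping. A \emph{local mapping} of $X$ into $X'$ at $a$ is a nonconstant holomorphic germ at $a$ which sends some three-dimensional real analytic submanifold of $X$ through $a$ into $X'$.

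\begin{theorem}
Let $X,X'$ be real analytic hypersurfaces in $\C^2$ without complex curves, essentially finite at $p$ and $p'$ respectively. There are a neighborhood $W$ of $(p,p')$ and a constant $V$ with the following property. If $f$ is a local mapping of $X$ into $X'$ at $a$ and $(a,f(a))\in W$, then the germ of the graph of $f$ is contained in a closed analytic subset of $W$ of pure dimension two and volume at most $V$.
\end{theorem}

Nothing is assumed here about the size of the set on which $f$ is defined, or about the derivatives of $f$. For CR mappings we obtain a result on removable singularities.

\begin{corollary}
Let $X,X',p,p'$ be as in Theorem 2. Let $M\subset X$ be a connected subanalytic real analytic submanifold of dimension three with $p\in\overline M$, and let $f\colon M\to X'$ be a nonconstant real analytic CR mapping which tends to $p'$ at $p$. Then on each local component of $M$ at $p$ the graph of $f$ lies in a finite correspondence. If $f$ has an asymptotic expansion at $p$ in powers of $z-p$, then near $p$ it is the restriction of a holomorphic mapping of finite multiplicity.
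\end{corollary}

For nonsingular boundaries the extension problem has been solved. Proper holomorphic mappings between bounded domains with smooth real analytic boundaries extend holomorphically. This is due to Baouendi--Rothschild [BR] and Diederich--Forn\ae ss [DF2] for pseudoconvex domains, to Diederich--Pinchuk [DP1] in $\C^2$, and to Edigarian [E] in general. Local results are in [H], [DP3] and [SV]. The results known to us for nonsmooth boundaries require generic corners [W2], [CV], or pseudoconvexity and peak functions [Be].

Theorem 2 should be compared with two classical theorems. Webster [W1] proved that local equivalences of Levi nondegenerate real algebraic hypersurfaces are algebraic. Vitushkin's germ theorem [V] gives extension to a neighborhood of uniform size for nonspherical strictly pseudoconvex hypersurfaces. Our starting point was the paper of Pan [P], which relates finite multiplicity, finite fibers and removable singularities for smooth CR mappings of nonsingular hypersurfaces.

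The proofs use the invariance of Segre varieties [W1] and the Segre chains of Baouendi, Ebenfelt and Rothschild [BER]. The idea of passing to limits of analytic sets built from Segre varieties, with uniform volume bounds, comes from Diederich and Pinchuk [DP2], [DP3]; see also [SV]. The new point is to take the limit of the whole variety of Segre chains of the graph, and to study the chains in this limit that return to the base point. Both theorems use dimension two in an essential way, and we do not obtain them in $\C^n$ for $n\ge3$.

Section 2 derives Theorem 1 and Corollary 1 from Theorem 2. Section 3 proves Theorem 2, without using Theorem 1, and then Corollary 2.

\section{Proof of Theorem 1}

We begin with the definitions. Standard facts on analytic and subanalytic sets are taken from [Ch] and [BM].

Let $X$ be defined near $p$ by $r(z,\bar z)=0$. Factor the germ $r(z,\bar w)$ into irreducible factors, and keep those whose zero set on the diagonal $w=z$ has dimension three at $p$. We call them the \emph{faces} of $X$ at $p$. Up to units they are independent of $r$, and they can be chosen real on the diagonal. For a face $\rho$ and a small ball $U$ about $p$, the Segre varieties are
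$$Q_w=\{z\in U:\rho(z,\bar w)=0\},\qquad w\in U.$$
We say that $X$ is \emph{essentially finite} at $p$ if, for each face and for $U$ small enough,
\begin{equation}\label{ess}
Q_w\cap Q_p\ \text{ is discrete for all } w\in U\setminus\{p\}.
\end{equation}
This implies that $Q_p$ is a curve, so that $p$ is not Segre degenerate for the face (cf.\ [Le]). For a smooth hypersurface it is the notion of [BJT]. A point $p\in\partial D$ is called essentially finite if the hypersurface without complex curves that contains $\partial D$ near $p$ can be chosen essentially finite at $p$.

From now on the hypersurfaces contain no complex curves. Then \eqref{ess} holds whenever $Q_p$ is an irreducible curve, and in particular for every smooth face. Indeed, $\{w:Q_p\subset Q_w\}$ is an analytic subset of $Q_p$, and it is a proper subset because $Q_p\not\subset X$.

For a face $\rho$ put
$$J(z,\bar w)=\det\begin{pmatrix}0&\rho_{\bar w}\\ \rho_z&\rho_{z\bar w}\end{pmatrix}.$$
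Since $\rho$ is reduced and $X$ has no Levi flat piece, $J\neq0$ on the real zero set of $\rho$ outside a set of dimension at most two.

A local mapping has Jacobian not identically zero. Otherwise it would map a Levi nondegenerate piece of $X$ onto an open piece of a complex curve in $X'$. After an arbitrarily small move of its base point $a$, it is therefore biholomorphic and takes $\{\rho=0\}$ to $\{\rho'=0\}$ for some faces $\rho,\rho'$, with $J\ne0$ at $a$ and $J'\ne0$ at $f(a)$. When two faces are fixed, and $x=(z,z')$, $y=(w,w')$, we write
$$x\perp y\quad\text{if}\quad \rho(z,\bar w)=0\ \text{ and }\ \rho'(z',\bar w')=0.$$
This relation is symmetric.

\begin{lemma}
The points at which $X$ is not essentially finite form a locally finite set.
\end{lemma}

\begin{proof}
Fix $p$, and suppose that \eqref{ess} fails at a point $q$ close to $p$. Every face at $q$ divides a face $\rho$ at $p$. Hence either $\rho(\cdot,\bar q)\equiv0$, or there are curve germs $C_1,C_2$ at $q$ with $\rho=0$ on $C_1\times\overline{C_2}$.

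The set $\{w:\rho(\cdot,\bar w)\equiv0\}$ is complex analytic and lies in $X$. So in the first case $q=p$.

In the second case differentiation shows that $J=0$ on $C_1\times\overline{C_2}$. Thus $(q,\bar q)$ lies on an irreducible component of the two-dimensional germ $\{\rho=J=0\}$ at $(p,\bar p)$ on which both projections have rank one. Such a component is a product $C_3\times\overline{C_4}$ of irreducible curve germs at $p$, and $C_3\ne C_4$ since $C_3\not\subset X$. Hence $q\in C_3\cap C_4=\{p\}$.
\end{proof}

\begin{lemma}\label{finite}
Let $X,X'$ be essentially finite at $p,p'$. Let $\G$ be an irreducible two-dimensional analytic germ at $(p,p')$ which contains the graphs of local mappings at a sequence of points tending to $(p,p')$. Then $\G$ is a finite correspondence.
\end{lemma}

\begin{proof}
Take $p=p'=0$. We may assume that all the local mappings belong to one pair of faces. Let $(N,0)$ be the normalization of $\G$. Both $z$ and $z'$ have generic rank two on $N$, so $H=\{x\in N:z\in Q_0\}$ is a curve.

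The set $\{x\perp y\}$ is a proper analytic subset of $N\times\overline N$, where the bar denotes the conjugate complex structure. It has dimension three at the diagonal points given by the local mappings. Let $A$ be the union of its three-dimensional components at the origin. Then $A$ is nonempty and symmetric. The fiber of the projection $A\to\overline N$ over $0$ lies in $H$. Hence near the origin all fibers have pure dimension one, and the projection is open by Remmert's open mapping theorem.

Suppose that $z=0$ on an irreducible curve $F\subset N$ through $0$. Then $F\subset H$, and the fibers of $A$ over $\overline F$ lie in $H$. By openness $A\cap(H\times\overline F)$ has dimension two at the origin, so it contains $H_1\times\overline F$ for a branch $H_1$ of $H$. By symmetry $F\times\{0\}\subset A$.

Now use openness at $(c,0)$, where $c\in F\setminus\{0\}$. Since $H=F$ near $c$, we find that $A$ contains an open piece of $F\times\overline F$, and hence all of it. So $x\perp x$ on $F$, and $z'(F)$ is a complex curve in $X'$, a contradiction. The other projection is treated in the same way.
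\end{proof}

Let $f\colon D\to D'$ be as in Theorem 1, with graph $\G_f$. Let $S$ be the set of points near which $\partial D$ is not a smooth real analytic Levi nondegenerate hypersurface, and define $S'\subset\partial D'$ in the same way. These are closed sets contained in subanalytic sets of dimension at most two. They are therefore polar in $\R^4$, and bounded plurisubharmonic functions extend across them [L]. Near a point of $\partial D\setminus S$ the domain lies on exactly one side of its boundary. We call such a point \emph{good} if $f$ extends holomorphically across it. At a good point $f$ is a local mapping.

We need one known result on boundary regularity.

\begin{known}[{[FR], [H], [DP3]}]
Let $f\colon D\to D'$ be a proper holomorphic mapping of bounded domains, and let $(a,b)\in\overline{\G_f}$, $a\in\partial D$. If $\partial D$ and $\partial D'$ are smooth, real analytic and strictly pseudoconvex near $a$ and $b$, then $f$ extends holomorphically across $a$.
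\end{known}

Here [FR] gives continuity near $a$, and [H] or [DP3] gives the extension.

\begin{lemma}\label{good}
Every $(a,b)\in\overline{\G_f}$ with $a\in\partial D\setminus S$ is a limit of points $(a_\nu,f(a_\nu))$ with $a_\nu$ good.
\end{lemma}

\begin{proof}
If $D$ is strictly pseudoconcave at $a$, then $a$ is good. So let $D$ be strictly pseudoconvex at $a$, and let $B,B'$ be small balls about $a,b$. Choose $\psi$ continuous on $\overline D$, plurisubharmonic in $D$ and supported in $B$, with $0\le\psi\le\psi(a)=1$. The function
$$v(z')=\max\{\psi(z):f(z)=z'\}$$
is plurisubharmonic in $D'$.

We claim that $\overline{\G_f}$ contains a point $(a_1,b_1)$ with $a_1\in B\cap\partial D$ and $b_1\in B'\setminus S'$. If not, $v$ vanishes near each point of $B'\cap\partial D'\setminus S'$. Extending it by zero and then across $S'$, we get a plurisubharmonic function on $B'$. It attains its maximum $1$ at $b$ and vanishes off $\overline{D'}$, which is impossible.

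If $D'$ is strictly pseudoconvex at $b_1$, then $a_1$ is good by the theorem above. Otherwise $D'$ is strictly pseudoconcave at $b_1$, and all symmetric polynomials in the points of $f^{-1}(z')$ extend holomorphically across $b_1$. In particular the fiber, counted with multiplicity, is continuous up to $b_1$. At a generic boundary point $b_2$ near $b_1$, the branches of $f^{-1}$ extend as local biholomorphisms. One of them takes $b_2$ to a point of $\partial D$ near $a_1$, and this point is good.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $L$ be the set of all limits of sequences $f(a_\nu)$, where the $a_\nu\in\partial\Omega$ are good and tend to $p$. We distinguish two cases.

\medskip
(I) \emph{$L$ contains an essentially finite point $p'$.}
Choose good points $a_\nu\in\partial\Omega$ with $(a_\nu,f(a_\nu))\to(p,p')$. Let $X,X'$ be the hypersurfaces containing the boundaries near $p,p'$, with defining functions $r,r'$, and take a small $W$ as in Theorem 2.

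Let $G_\nu$ be the component of $\G_f\cap W$ adjacent to $(a_\nu,f(a_\nu))$. By Theorem 2 and the identity principle, $G_\nu$ lies in an irreducible two-dimensional analytic subset $\G_\nu$ of $W$ of volume at most $V$. We will show that only finitely many of the $G_\nu$ are distinct.

Suppose not. After passing to a subsequence, the $G_\nu$ are pairwise disjoint and converge locally in the Hausdorff sense to a closed set $K\subset W$ containing $(p,p')$. By Bishop's theorem [Bi] we may also assume that $\G_\nu$ converges to an analytic set $\G_0\supset K$ of pure dimension two.

\smallskip
\emph{Claim 1: No point $(a,b)\in K$ is isolated in $K\cap\{z=a\}$, or in $K\cap\{z'=b\}$.}

In the first case there would be balls $B,B'$ about $a,b$ such that $\overline{G_\nu}$ misses $\overline B\times\partial B'$ for large $\nu$. The first projection of $G_\nu\cap(B\times B')$ is then nonempty, open and closed in $D\cap B$. Since $D\cap B$ has finitely many components, this contradicts the disjointness of the $G_\nu$. In the second case, as $f$ is open and proper, infinitely many $G_\nu$ would in the same way cover one component of some $D'\cap B'$. But the fibers of $f$ are finite. This proves the claim.

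It follows that $K$ has no isolated points and does not meet $\G_f$. Thus $K\subset X\times X'$, and $K$ contains no analytic set of positive dimension.

\smallskip
\emph{Claim 2: For $(a,b)\in K$ the set
$$\G_0\cap\{r(z,\bar a)=0,\ r'(z',\bar b)=0\}$$
has positive dimension at $(a,b)$.}

Let $\G_\nu^\circ$ be the set of regular points of $\G_\nu$ at which $z$ is a local coordinate system and $z\notin S$. Its complement in $\G_\nu$ has three-dimensional Hausdorff measure zero. Let $B$ be a small ball about $(a,b)$. If $G_\nu$ had no boundary point in $\G_\nu^\circ\cap B$ for infinitely many $\nu$, then $\overline{G_\nu}$ would contain irreducible components of $\G_\nu\cap B$ approaching $(a,b)$. Their limit would be a two-dimensional analytic set in $K$.

So such boundary points exist and approach $(a,b)$. Near each of them $\G_\nu$ is the graph of a holomorphic extension of $f$. Hence the point is $(c,f(c))$ with $c$ good. The graph of $f$ over the Segre curve of $\partial D$ at $c$ is a curve in
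$$\G_\nu\cap\{r(z,\bar c)=0,\ r'(z',\overline{f(c)})=0\}.$$
Such an analytic set meets every small sphere about $(a,b)$ which encloses $(c,f(c))$. The claim follows by passing to the limit.

\smallskip
Outside an analytic set of dimension at most one, $\G_0$ is smooth, and either one of its projections is locally biholomorphic or it is locally a product $C\times C'$ of smooth curves. Claim 1 excludes the first alternative at points of $K$.

Where $\G_0=C\times C'$, Claim 2 shows that each $(a,b)\in K$ satisfies $r(\cdot,\bar a)=0$ on $C$ or $r'(\cdot,\bar b)=0$ on $C'$. These conditions define discrete subsets of $C$ and $C'$, because $C\not\subset X$ and $C'\not\subset X'$.

In every case, then, $K$ is contained in an analytic curve near one of its points. Since $K$ has no isolated points, we can choose this point to be a smooth point of the curve. There one of the two projections is finite on the curve, which contradicts Claim 1.

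Hence one analytic set contains the graph of $f$ at infinitely many $a_\nu$, and so does one of its irreducible components $\G$ at $(p,p')$. By Lemma \ref{finite}, $\G$ is a finite correspondence. It has a representative which is closed in $B\times\C^2$ and proper over $B$, with the single point $(p,p')$ over $p$, where $B$ is a small ball about $p$. As $\Omega\cap B$ is connected, $\G$ contains the whole graph of $f$ over $\Omega\cap B$. In particular $f(z)\to p'$ as $z\to p$ in $\Omega$.

\medskip
(II) \emph{$L$ contains no essentially finite point.}
Then $L$ is finite by Lemma 1. Let $P$ be a polynomial vanishing on $L$, and let $\epsilon>0$. By Lemma \ref{good}, $\limsup|P\circ f|<\epsilon$ at every point of $\partial\Omega\setminus S$ close to $p$. Put
$$v=\max(|P\circ f|-\epsilon,0)\ \text{ in }\Omega,\qquad v=0\ \text{ elsewhere}.$$
Near $p$ this function is plurisubharmonic off $S$, and we extend it plurisubharmonically across $S$.

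By the curve selection lemma there is a real analytic arc $\gamma$ with $\gamma(0)=p$ and $\gamma(t)\notin\overline D$ for $t>0$. The function $v\circ\gamma$ is subharmonic for complex $t$ near $0$ and vanishes for $t>0$. A segment is not thin at its endpoint, so $v(p)=0$. Upper semicontinuity gives $\limsup|P\circ f|\le\epsilon$ as $z\to p$ in $\Omega$.

Since $P$ and $\epsilon$ are arbitrary, the cluster set of $f|\Omega$ at $p$ lies in $L$. It is connected, so it is a single point, and this point is not essentially finite. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary 1]
All faces are smooth, so all boundary points are essentially finite and Theorem 1 applies everywhere. Off the discriminant locus, the graph of $f|\Omega$ is a union of components of the part of $\G$ over $\Omega$. Hence $\G_f$ is subanalytic. Under the last hypothesis $f$ is continuous and subanalytic on $\overline D$, so it is H\"older continuous by the \L ojasiewicz inequality.
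\end{proof}

We end this section with three examples. The first shows that the exceptional points in Theorem 1 cannot be omitted. The domain
$$D=\{(|z_1|^2-|z_2|^2)^2+|z_2|^6<|z_2|^4\operatorname{Re}z_2\}$$
is bounded by a compact real algebraic hypersurface which is smooth off the origin. The mapping $(z_1/z_2,z_2)$ takes it biholomorphically onto the smoothly bounded domain $\{(|z_1|^2-1)^2+|z_2|^2<\operatorname{Re}z_2\}$. Its cluster set at the origin is a circle.

Next let $D'=\{|z_1|^2+|z_2-1|^2<1\}$, and let $D$ be its image under $(z_1,z_2^2)$. Then $D$ is admissible, and it is essentially finite at $0$ since $Q_0=\{z_2=0\}$. The biholomorphism $(z_1,\sqrt{z_2})$ of $D$ onto $D'$ extends at $0$ only as a two valued correspondence.

Finally let $X=\{|z_2|^2=|z_1|^2(1-|z_1|^2)\}$ and let $\alpha$ be a real irrational number. Let $\phi$ be the inverse of $t\mapsto t(1-t)^\alpha$ near $0$, and let $X'=\{|z_2|^2=|z_1|^2(1-\phi(|z_1|^2))\}$. Neither hypersurface contains a complex curve. Each branch of $z\mapsto(z_2/z_1)^\alpha z$ is a local mapping of $X$ into $X'$ at points arbitrarily near $0$. Continuation around the small circles $z_1=\mathrm{const}$ in $X$ gives infinitely many branches of the same modulus. So Theorem 2 is false without essential finiteness.

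\section{Proof of Theorem 2}

Take $p=p'=0$, and let $B_r\subset\C^2\times\C^2$ be the product of the two balls of radius $r$. If the theorem is false, there is for each $\nu$ a local mapping $f_\nu$ for which it fails with $W=B_{1/\nu}$ and $V=\nu$. It therefore suffices to prove the following assertion.

\medskip
$(*)$ \emph{If $f_\nu$ are local mappings at $a_\nu$ and $o_\nu=(a_\nu,f_\nu(a_\nu))\to0$, then the graphs of a subsequence lie in pure two-dimensional analytic subsets, of bounded volume, of a fixed neighborhood of $0$.}
\medskip

We move the base points slightly and pass to a subsequence, as in Section 2. Then all $f_\nu$ are biholomorphic and belong to one pair of faces $\rho,\rho'$, with $J$ and $J'$ nonzero at the base points. We work in a fixed product of balls $W_0$, so small that $\rho,\rho'$ are defined beyond its closure and \eqref{ess} holds for both. For $x=(z,z')$ and $y=(w,w')$ put $\Delta(x,y)=J(z,\bar w)J'(z',\bar w')$.

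An \emph{element} at $x=(z,z')$ is a biholomorphic germ taking $z$ to $z'$. Elements $h$ at $x$ and $g$ at $y$ are \emph{linked} if $x\perp y$, $\Delta(x,y)\ne0$, and, as germs,
$$\rho'(h(z),\overline{g(w)})=\kappa(z,\bar w)\,\rho(z,\bar w)$$
for some $\kappa$. This relation is symmetric, and each $f_\nu$ is linked to itself. Differentiating in $\bar w$, we see that on $\{\rho=0\}$ the value $z'=h(z)$ satisfies
\begin{equation}\label{refl}
\rho'(z',\overline{g(w)})=0,\qquad
\big[\rho'_{\bar w'}(z',\overline{g(w)})\,\overline{dg(w)}\big]=\big[\rho_{\bar w}(z,\bar w)\big]\ \text{ in }\mathbf P^1.
\end{equation}

Conversely, let $g$ be an element at $y$, and let $x\perp y$ satisfy \eqref{refl} and $\Delta(x,y)\neq0$. The condition $J'\ne0$ says that $z'\mapsto(\rho',[\rho'_{\bar w'}])$ is locally biholomorphic. So \eqref{refl} has a unique local solution $z'=\Psi(z,\bar w)$, holomorphic on the manifold $\{\rho=0\}$. There is an element at $x$ linked to $g$ if and only if $\Psi$ depends on $z$ alone, that is,
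\begin{equation}\label{indep}
\big(\rho_{\bar w_2}\partial_{\bar w_1}-\rho_{\bar w_1}\partial_{\bar w_2}\big)\Psi\equiv0.
\end{equation}
In that case the element is $h=\Psi$. It is biholomorphic because $\kappa\ne0$ and $J'\det dh\,\overline{\det dg}=\kappa^3J$ on $\{\rho=0\}$.

A \emph{chain} of length $k$ is a sequence of elements $h_1,\dots,h_k$ at points $x_1,\dots,x_k\in W_0$, each linked to the preceding one, where $h_0=f_\nu$ and $x_0=o_\nu$. By the uniqueness above, a chain is determined by its points. Let $\cC_\nu^k\subset W_0^k$ be the set of all chains of length $k$. We give the odd factors of $W_0^k$ the conjugate complex structure. From now on $x_j=(z_j,z_j')$ with $z_j,z_j'\in\C^2$.

\begin{lemma}\label{chains}
$\cC_\nu^k$ is a closed complex submanifold of dimension $k$ of the open set where all $\Delta(x_j,x_{j-1})\ne0$. Along a path in $\cC_\nu^k$ the elements vary by analytic continuation. The volume of $\cC_\nu^k$ is bounded independently of $\nu$.
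\end{lemma}

\begin{proof}
We use induction on $k$. Consider the pairs consisting of a chain of length $k-1$ and a point $x_k\perp x_{k-1}$ which satisfies \eqref{refl} for $g=h_{k-1}$, with $\Delta(x_k,x_{k-1})\ne0$. They form a closed submanifold of dimension $k$ of the given open set. Locally it is described by $\rho(z_k,\bar z_{k-1})=0$ and $z_k'=\Psi(z_k,\bar z_{k-1})$, with a single function $\Psi$. By the identity principle, \eqref{indep} holds on a union of its components. This proves the first two assertions.

By implicit differentiation of \eqref{refl}, the $m$-jet of $h_j$ is a function of $x_{j-1}$, $x_j$ and the $(m+1)$-jet of $h_{j-1}$. This function is definable in the o-minimal structure $\R_{\rm an}$. Starting from the $k$-jet of $f_\nu$, apply these formulas recursively. At each step impose $x_j\perp x_{j-1}$, \eqref{refl}, $\Delta\ne0$ and the invertibility of the differential, but ignore \eqref{indep}. We obtain a subset of $W_0^k$ of real dimension at most $2k$ which contains $\cC_\nu^k$.

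These sets belong to one definable family, with $o_\nu$ and the $k$-jet as parameters. The number of components of their intersections with affine planes is uniformly bounded [DM]. By the Cauchy--Crofton formula, so is their $2k$-dimensional measure.
\end{proof}

Let $\cC_\nu^k(r_1,\dots,r_k)$ be the component of $\cC_\nu^k\cap(B_{r_1}\times\dots\times B_{r_k})$ which contains the constant chain $(o_\nu,\dots,o_\nu)$. When all radii equal $r$ we write $\cC_\nu^k(r)$. By Bishop's extension theorem [Bi], the closure of this component in the product is an irreducible analytic set.

By Bishop's compactness theorem and a diagonal argument, we may assume that for $k\le7$ and every small $r=1/m$ the closures of $\cC_\nu^k(r)$ converge to an analytic set $Y^k(r)\ni0$ of pure dimension $k$. The germs of these sets at $0$ decrease as $r$ decreases, so they are eventually constant. Fix $r_0$ beyond which they are constant for all $k\le7$, and put $Y^k=Y^k(r_0)$. We take $r_0$ so small that the branches of $Q_0$ and $Q_0'$ at $0$ are irreducible in the ball of radius $r_0$. By a \emph{component} of a set through the origin we mean an irreducible component of its germ there.

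We record four properties, for lengths at most $7$ and with $x_0=0$.

\smallskip
(a) If $(x_1,\dots,x_k)\in Y^k$, then $x_j\perp x_{j-1}$ for all $j$, and $(x_1,\dots,x_{k-1})\in Y^{k-1}$.

\smallskip
(b) In that case also $(0,x_1,\dots,x_k)\in Y^{k+1}$ and, if $k\ge2$,
$$(x_1,\dots,x_k,x_{k-1},x_{k-2})\in Y^{k+2}.$$

(c) The endpoint map $x_k$ has generic rank at most two on every local irreducible component of $Y^k$.

\smallskip
(d) Let $r_1,\dots,r_k\le r_0$. Let $A\subset B_{r_1}\times\dots\times B_{r_k}$ be an irreducible locally analytic set through $0$ whose germ lies in $Y^k$. Then, along a subsequence, each point of $A$ is a limit of points of $\cC_\nu^k(r_1,\dots,r_k)$.

\smallskip
Properties (a) and (b) hold because the corresponding operations on chains are continuous and preserve constant chains. The first operation in (b) uses the fact that $f_\nu$ is linked to itself. For (d), a subsequential limit of the sets in question is analytic in the product and has the same germ at $0$ as $Y^k$. It therefore contains $A$.

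For (c) we use the following standard fact, which will be needed again.

\smallskip
(F) \emph{If analytic sets $Z_\nu$ converge to $Z$, and $e$ is isolated in its fiber for a holomorphic map $\Phi$ restricted to $Z$, then there are neighborhoods $N$ of $e$ and $T$ of $\Phi(e)$ such that $\Phi\colon Z_\nu\cap N\to T$ is proper and finite for large $\nu$.}
\smallskip

On $\cC_\nu^k$ the endpoint lies locally in the graph of $h_k$, so its fibers have dimension at least $k-2$. If a fiber on $Y^k$ had smaller dimension at some point, we could apply (F) to $x_k$ together with $k-3$ linear functions and get a contradiction. This proves (c).

Now let
$$R^k=Y^k\cap\{x_k=0\}$$
be the set of limit chains that return to the origin.

\begin{lemma}\label{close}
If for some $k$ with $2\le k\le7$ a component of $R^k$ has dimension at most $k-2$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Take a small irreducible representative $A$ of this component, and a point $e\in A$ which lies on no other component. By (c) and semicontinuity, all fibers of $x_k$ on $Y^k$ near $e$ have dimension $k-2$. By Remmert's rank theorem the image of the germ $(Y^k,e)$ is a two-dimensional analytic germ at $0$. Choose a linear map $\ell\colon\C^4\to\C^2$ which is finite on it. Then choose a linear map $\lambda$ into $\C^{k-2}$ such that $\Phi=(\ell(x_k),\lambda)$ is finite on $(Y^k,e)$.

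By (F), for large $\nu$ the part of the closure of $\cC_\nu^k(r_0)$ in a fixed neighborhood of $e$ is a branched covering of a fixed polydisc $T_1\times T_2\subset\C^2\times\C^{k-2}$. By the volume bound, it has at most $d$ sheets, with $d$ independent of $\nu$.

Choose $s\le r_0$ with $B_s\Subset\ell^{-1}(T_1)$. By (d) there are chains
$$c_\nu\in\cC_\nu^k(r_0,\dots,r_0,s),\qquad c_\nu\to e.$$
Let $\G_\nu$ be the image under $x_k$ of the part of the covering over $T_1\times\{\lambda(c_\nu)\}$. This is a bounded analytic subset of $\ell^{-1}(T_1)$ of pure dimension two, with at most $d$ sheets over $T_1$. Hence its volume in $B_s$ is bounded independently of $\nu$.

Near $c_\nu$, the endpoint map sends the two-dimensional slice finitely into the graph of the last element of $c_\nu$. So $\G_\nu$ contains the germ of this graph. Finally, $c_\nu$ is joined to the constant chain by a path of chains whose endpoints stay in $B_s$. By Lemma \ref{chains} and the identity principle, $\G_\nu$ contains the germ of the graph of $f_\nu$.
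\end{proof}

Next put
$$F^k=\{x:(0,\dots,0,x)\in Y^k\}.$$
By (a) and (b) we have $Y^1=F^1\subset F^2\subset\dots\subset Q_0\times Q_0'$.

\begin{lemma}\label{open}
Let $k\ge2$, and suppose that $F^k$ has dimension one at $0$. Let $E$ be one of its branches, let $c\in E\setminus\{0\}$ be close to $0$, and let $u$ be a linear function which is a local coordinate on $E$ at $c$. Then for every component $Z$ of $Y^{k-1}$ there is an irreducible germ $\widehat Z\subset Y^k$ at $(0,\dots,0,c)$ which is mapped finitely onto $Z\times(\C,u(c))$ by
$$\Phi=(x_1,\dots,x_{k-1},u(x_k)).$$
\end{lemma}

\begin{proof}
The point $e=(0,\dots,0,c)$ is isolated in its fiber for $\Phi|Y^k$. Apply (F), with a neighborhood $N$ in which $e$ is the only point of this fiber, and with target $B_r^{k-1}\times T$. Here $T$ is a disc and $r=1/m\le r_0$.

By (d), applied to $\{0\}\times E$, the set $\cC_\nu^k(r,\dots,r,r_0)$ meets $N$ along a subsequence. The image under $\Phi$ of its closure in $N$ is a $k$-dimensional analytic subset of the irreducible set $\overline{\cC_\nu^{k-1}(r)}\times T$, so it is the whole set. In the limit, $\Phi$ maps the germ $(Y^k,e)$ finitely onto $(Y^{k-1},0)\times(\C,u(c))$. The lemma follows by decomposing into irreducible germs.
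\end{proof}

\begin{proof}[Proof of Theorem 2]
By Lemma \ref{close} it suffices to derive a contradiction from the assumption
\begin{equation}\label{excess}
\text{every component of }R^k\text{ has dimension at least }k-1,\quad 2\le k\le7.
\end{equation}

\emph{Claim 1: If $3\le k\le7$, then $z_{k-2}\equiv0$ or $z'_{k-2}\equiv0$ on each component of $R^k$.}

Otherwise both are nonzero at a generic point of the component. By (a),
$$x_{k-1}\in(Q_{z_{k-2}}\cap Q_0)\times(Q'_{z'_{k-2}}\cap Q'_0),$$
and this set is discrete by \eqref{ess}. So the component has dimension at most $\dim Y^{k-2}=k-2$, contrary to \eqref{excess}.

\smallskip
If $x\in F^5$, then $(0,0,0,0,x,0,0)\in R^7$ by (b). Claim 1 therefore gives, near $0$,
$$F^1\subset\dots\subset F^5\subset(Q_0\times\{0\})\cup(\{0\}\times Q_0').$$
In particular Lemma \ref{open} applies for $k\le5$.

\smallskip
\emph{Claim 2: $F^5$ contains branches $C\times\{0\}$ and $\{0\}\times C'$, where $C,C'$ are branches of $Q_0,Q_0'$. Moreover $R^4$ has a component $R$ of dimension three on which neither $z_3$ nor $z_3'$ vanishes identically.}

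Let $E$ be a branch of $Y^1$. Interchanging the two factors of $\C^2\times\C^2$ if necessary, we may assume that $E=C\times\{0\}$. Apply Lemma \ref{open} with $k=2$ and $Z=E$, and let $c\to0$. We see that $Y^2$ has a component on which $z_1\not\equiv0$ and $z_2\not\equiv0$. On this component $z_1'\equiv0$, since $x_1\in F^1$.

By (b), the points $(x_1,x_2,x_1,0)$, with $(x_1,x_2)$ in this component, form an irreducible germ in $R^4$. Let $R$ be a component of $R^4$ containing it. Then $\dim R=3$, by \eqref{excess} and because $R^4$ projects injectively into $Y^3$. Also $z_2\not\equiv0$ and $z_3\not\equiv0$ on $R$.

Take a point $(x_1,x_2,x_1,0)$ as above with $z_1\ne0$ and $z_2\ne0$. The fiber of the projection $R\to Y^2$ through it has positive dimension. On this fiber
$$x_3\in(Q_{z_2}\cap Q_0)\times Q_0',$$
and the first factor is discrete. So $x_3$ runs through $\{z_1\}\times C'$ for some branch $C'$ of $Q_0'$. Thus $z_3'\not\equiv0$ on $R$. By the identity principle $(x_1,x_2,(z_1,z'))\in Y^3$ for all $z'\in C'$ with $|z'|<r_0$. Letting $(x_1,x_2)\to0$ along a sequence with the same $C'$, we obtain $\{0\}\times C'\subset F^3$. This proves Claim 2.

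\smallskip
\emph{Claim 3: $R\times\{0\}\subset R^5$.}

Let $Z$ be a component of $Y^4$ containing $R$. As $\dim Z=4>\dim Y^3$, the endpoint $x_4$ does not vanish identically on $Z$. The statement of Claim 2 is symmetric in the two factors, so we may assume that $z_4\not\equiv0$ on $Z$.

Apply Lemma \ref{open} with $k=5$, $E=C\times\{0\}$, and $u$ a linear function of $z$. We get an irreducible germ $\widehat Z$ of dimension five. It contains an irreducible germ $\widehat R$ of dimension four which is mapped finitely onto $R\times(\C,u(c))$.

On $\widehat R$ we have $x_4=0$, and hence $z_5\in Q_0$. On the other hand, $z_5\in Q_0$ does not hold identically on $\widehat Z$. Indeed, over a point of $Z$ with $z_4\ne0$ it would confine $z_5$ to the discrete set $Q_{z_4}\cap Q_0$, whereas $u(z_5)$ takes all values near $u(c)$.

By (c), $x_5$ has generic rank one or two on $\widehat Z$. If the rank is one, all its fibers have dimension four. If it is two, the points where the fiber has dimension four form a proper analytic subset of $\widehat Z$. This subset is a finite union of components of fibers, so $x_5$ takes finitely many values on it. Since $x_5$ is not constant on $\widehat R$, in either case there is a point $e\in\widehat R$ near which the fiber dimension on $\widehat Z$ is constant.

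By Remmert's rank theorem, $x_5$ maps each branch of $\widehat Z$ at $e$ onto an irreducible germ of dimension at most two. None of these germs lies in $\{z\in Q_0\}$. Therefore $x_5$ maps $\widehat R$ near $e$ into a curve, and it has generic rank one on $\widehat R$.

All fibers of $x_5$ on $\widehat R$ now have dimension three, so $x_5(\widehat R)$ is an irreducible curve germ at $c$. The part of $\widehat R$ over $0\in R$ shows that this germ contains $(E,c)$. Hence $\widehat R=R\times(E,c)$. Since $E$ is irreducible, the identity principle gives $R\times E\subset Y^5$. As $0\in E$, Claim 3 follows.

\smallskip
By Claim 3, and by Claim 1 with $k=5$, one of $z_3$ and $z_3'$ vanishes identically on $R$. This contradicts Claim 2, and Theorem 2 is proved.
\end{proof}

\begin{proof}[Proof of Corollary 2]
At each point of $M$, the mapping $f$ is the restriction of a local mapping. Let $M_1$ be a local component of $M$ at $p$, taken so small that the graph of $f|M_1$ lies in $W$. Apply Theorem 2 at one point of $M_1$. By analytic continuation, the resulting analytic set contains the graphs of all these local mappings along $M_1$. After shrinking $M_1$, the same holds for one of its irreducible components $\G$ at $(p,p')$. By Lemma \ref{finite}, $\G$ is a finite correspondence.

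Take $p=0$ and suppose that $f$ has the expansion $F\in\C[[z]]^2$. We first note that a nonzero $G\in\C[[z]]$ cannot vanish to infinite order along $M_1$. Indeed, by curve selection $M_1$ contains an analytic arc $\gamma$ tending to $0$ on which no convergent irreducible factor of $G$ vanishes. If $G\circ\gamma=0$, the irreducible equation of the complexified arc would divide $G$, a contradiction.

Since $\G$ is finite, each component $f_j$ satisfies a monic equation $P_j(z,f_j)=0$ with holomorphic coefficients. By the remark just made, $P_j(z,F_j)=0$. The ring $\C\{z\}$ is algebraically closed in $\C[[z]]$, so $F_j$ converges.

The function $f_j-F_j$ vanishes to infinite order on $M_1$ and satisfies a monic equation. If it were not identically zero, the lowest nonzero coefficient of this equation would also vanish to infinite order along $M_1$, which is impossible. Hence $f=F$ on every local component. Then $\G$ is the graph of $F$, and so $F$ has finite multiplicity.
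\end{proof}

\end{document}
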